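\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Reelle}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Null-controllability beyond thick sets]{Null-controllability of fractional Ornstein-Uhlenbeck equations beyond thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
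\keywords{Fractional Ornstein-Uhlenbeck operators, null-controllability, thick sets, Dini condition, geometric control condition}
\subjclass[2020]{93B05, 93B07, 35B65, 35H10}

\begin{document}

\begin{abstract}
We consider the parabolic equations associated with fractional Ornstein-Uhlenbeck operators of order $2s$ on $\R^n$, under the Kalman rank condition. For $s>1/2$, they are known to be null-controllable from thick sets. We show that the control set may have arbitrarily large holes: if the drift sweeps the holes of size $R$ in time $\delta(R)$, null-controllability holds in every time as soon as $\int^{\infty}\delta(R)\,dR/R<\infty$. This condition is optimal, since for every non-increasing $\delta$ violating it we construct a set from which the fractional Kolmogorov equation is not null-controllable in any time. For $s\le1/2$, thickness is not sufficient. For $s<1/2$, null-controllability follows from a geometric control condition along the drift. Up to an arbitrarily small enlargement of the control set, this condition is also necessary, except possibly in large time for some diffusions of rank one. We also compute the exact short-time asymptotics of the Gevrey seminorms of the semigroups.
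\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix $s>0$ and two real $n\times n$ matrices $B$ and $Q$, the second one symmetric positive semidefinite. This paper deals with the fractional Ornstein-Uhlenbeck operator
$$\cP=\tfrac12|Q^{\frac12}D_x|^{2s}+\langle Bx,\nabla_x\rangle,$$
taken with its maximal domain in $L^2(\R^n)$. Set $V_k=\Ran(Q^{\frac12})+\dots+\Ran(B^kQ^{\frac12})$. \emph{The Kalman rank condition is assumed throughout}: $V_k=\R^n$ for some $k$, and $r$ denotes the smallest such integer. The model case is the fractional Kolmogorov operator
\begin{equation}\label{kolm}
v\partial_x+|D_v|^{2s},\qquad(x,v)\in\R^2,
\end{equation}
for which $e^{tB}(x,v)=(x+tv,v)$ and $r=1$. Alphonse and Bernier proved in \cite{AB} (Theorem 1.1) that $\cP$ generates a semigroup, given by
\begin{equation}\label{formula}
\widehat{e^{-t\cP}u}(\xi)=e^{\Tr(B)t}e^{-A_t(\xi)}\,\widehat u(e^{tB^T}\xi),\qquad A_t(\xi)=\frac12\int_0^t|Q^{\frac12}e^{\tau B^T}\xi|^{2s}\,d\tau.
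\end{equation}
They established Gevrey smoothing estimates for this semigroup and applied them to the control system
\begin{equation}\label{eq}
\partial_tf+\cP f=h\mathbf 1_\omega,\qquad f(0)=f_0\in L^2(\R^n),
\end{equation}
where $\omega\subset\R^n$ is measurable. This system is \emph{null-controllable from $\omega$ in time $T$} if for every $f_0$ some $h\in L^2((0,T)\times\R^n)$ yields $f(T)=0$. The set $\omega$ is \emph{thick} if there are $\gamma,R>0$ such that $|\omega\cap K|\geq\gamma|K|$ for all cubes $K$ of side $R$. By \cite{AB} (Theorem 1.8), when $s>1/2$, the system \eqref{eq} is null-controllable from any thick set in any positive time. The range $s\le1/2$ is stated there as an open problem.

Thickness is necessary when $B=0$, see \cite{EV,WWZZ,AB}, but it takes no account of the drift. Our aim is to measure how much the drift allows this hypothesis to be relaxed when $s>1/2$, and to find what replaces it when $s<1/2$.

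\subsection{Regularizing effects of semigroups}
Let $\mathbb P_k$ be the orthogonal projection onto $V_k$, and let $\Pi_0=\mathbb P_0$ and $\Pi_k=\mathbb P_k-\mathbb P_{k-1}$. Theorem 1.2 in \cite{AB} bounds the norm of $|\mathbb P_kD_x|^qe^{-t\cP}$ by $C^{1+q}t^{-q(k+\frac1{2s})}q^{\frac q{2s}}$ for small $t$; see \cite{A} for an extension without the Kalman condition. The rescaling used in our study of \eqref{eq} turns this bound into an identity. Define
$$E(\theta)=\sum_{j=0}^r\frac{\theta^j}{j!}Q^{\frac12}(B^T)^j\Pi_j,\qquad a(\zeta)=\frac12\int_0^1|E(\theta)\zeta|^{2s}\,d\theta.$$

\begin{thm}\label{T:norm}
For $0\le k\le r$, there is a function $\kappa_k$ such that for all $q>0$ and $t>0$,
$$\big\Vert|\mathbb P_kD_x|^qe^{-t\cP}\big\Vert_{\mathcal L(L^2)}=e^{\frac12\Tr(B)t}\Big(\frac{\kappa_k(t)}{t^{k+\frac1{2s}}}\Big)^q\Big(\frac q{2es}\Big)^{\frac q{2s}},$$
and
$$\lim_{t\to0^+}\kappa_k(t)=\max_{|\zeta|=1}\frac{|\Pi_k\zeta|}{a(\zeta)^{\frac1{2s}}}<+\infty.$$
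\end{thm}

For the operator \eqref{kolm} with $s=1$, the limits are $2$ for $k=0$ and $2\sqrt3$ for $k=1$.

\subsection{Null-controllability for $s>1/2$}
The following notion records the time that the drift needs to sweep the holes of a given size.

\begin{dfn}\label{D:thick}
Let $\gamma\in(0,1]$ and $R,\delta>0$. A measurable set $\omega$ is \emph{$(\gamma,R,\delta)$-thick along the flow} if every cube $K$ of side $R$ satisfies
$$\frac1\delta\int_0^\delta|e^{tB}\omega\cap K|\,dt\geq\gamma|K|.$$
\end{dfn}

A thick set has this property, with a fixed $\gamma$, for all large $R$ and all $\delta\le1$ (Lemma \ref{L:mean}). At the other extreme, having it for $\delta=T$ and some $\gamma,R$ is the \emph{integral thickness condition} in time $T$. For $s=1$, Beauchard, Egidi and Pravda-Starov \cite{BEP} proved that this condition is necessary for null-controllability and asked whether it is sufficient. Alphonse and Martin \cite{AM} showed that it characterizes approximate null-controllability with uniform cost. Recently, M. Wang and C. Zhang \cite{WZ} showed that it is not sufficient for the heat equation on $\R$ with a moving control set. The sufficient conditions in \cite{BEP,WZ} require thick time slices. For a fixed set $\omega$ they reduce to thickness, which is to our knowledge the weakest sufficient condition available so far. Our main result goes below it.

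\begin{thm}\label{T:dini}
Let $s>1/2$. Assume that there are $\gamma\in(0,1]$, $R_0\geq1$ and a non-increasing function $\delta:[R_0,+\infty)\to(0,+\infty)$ such that $\omega$ is $(\gamma,R,\delta(R))$-thick along the flow for all $R\geq R_0$, and
\begin{equation}\label{dini}
\int_{R_0}^{+\infty}\frac{\delta(R)}R\,dR<+\infty.
\end{equation}
Then \eqref{eq} is null-controllable from $\omega$ in every time $T>0$.
\end{thm}

The Dini condition \eqref{dini} depends neither on $s$ nor on the degree of hypoellipticity $r$.

\begin{ex}
For the operator \eqref{kolm}, let $\beta>1$, $\ell(v)=1+|v|/\log^\beta(e+|v|)$ and
$$\omega=\{(x,v):x\in[0,\ell(v)]+2\ell(v)\mathbb Z\}.$$
This set is not thick. If $\ell(v)\le R/4$, the slice of $e^{tB}\omega$ at height $v$ has density at least $1/4$ in every interval of length $R$. Otherwise, $t\mapsto\mathbf 1_\omega(x-tv,v)$ has mean $1/2$ and period $O((\log R)^{-\beta})$. So Theorem \ref{T:dini} applies with $\delta(R)=C(\log R)^{-\beta}$.
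\end{ex}

\begin{ex}
Whenever $B\neq0$, Theorem \ref{T:dini} covers sets that are not thick. Choose $x_0$ with $Bx_0\neq0$ and remove from $\R^n$ the balls of center $4^kx_0$ and radius $k\geq1$. The balls with $k\le R^{1/4}$ have total volume $o(R^n)$. In a short time interval, a trajectory spends a time $O(k4^{-k})$ in the $k$-th ball. The remaining set is therefore $(1/2,R,1/R)$-thick along the flow for large $R$.
\end{ex}

By duality, Theorem \ref{T:dini} follows from the next estimate for the contraction semigroup $S(t)=e^{-t(\cP^*+\frac12\Tr(B))}$.

\begin{thm}\label{T:obs}
Let $s>1/2$ and $\gamma\in(0,1]$. There are $c,C,T_0>0$, depending only on $s,B,Q,\gamma$, with the following property. Let $0<T\le T_0$ and $R_T\geq1$. Assume that $\omega$ is $(\gamma,R,\delta(R))$-thick along the flow for all $R\geq R_T$, where $\delta$ is non-increasing and $\int_{R_T}^{\infty}\delta(R)\,dR/R\le cT$. Then for all $g\in L^2(\R^n)$,
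$$\Vert S(T)g\Vert^2\le C\exp\bigg(C\Big(\frac{R_T^{2s}}{T^{1+2rs}}\Big)^{\frac1{2s-1}}\bigg)\int_0^T\Vert S(t)g\Vert^2_{L^2(\omega)}\,dt.$$
\end{thm}

For a thick set, $R_T$ can be taken independent of $T$, and one recovers the cost found in \cite{AB} (Theorem 1.12). The next result shows that \eqref{dini} cannot be weakened.

\begin{thm}\label{T:sharp}
Let $s>1/2$. There is $\gamma>0$ such that for every non-increasing function $\delta:[1,+\infty)\to(0,+\infty)$ with $\int_1^\infty\delta(R)\,dR/R=+\infty$, there is a set $\omega\subset\R^2$ with the following two properties for the operator \eqref{kolm}. It is $(\gamma,R,\delta(R))$-thick along the flow for all $R\geq1$, and \eqref{eq} is not null-controllable from $\omega$ in any time.
\end{thm}

With $\delta(R)=1/\log(e+R)$, we get a fixed set that satisfies the integral thickness condition in \emph{every} time and gives null-controllability in \emph{no} time. For $s=1$, this answers negatively the question left open in \cite{BEP,AM} for Ornstein-Uhlenbeck equations with fixed control sets.

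\begin{rk}
The proofs also apply to the fractional heat equation with a moving control set $\omega(t)$. In Definition \ref{D:thick}, one then replaces $e^{tB}\omega$ by $\omega(t)$ and $[0,\delta]$ by an arbitrary time interval of length $\delta$. Condition \eqref{dini} is again sufficient, by Section \ref{S:obs}. It is again optimal on $\R$: in the notation of Subsection \ref{SS:sharp}, take for $\omega(t)$ the set of $v$ such that $(t,v-v_k)\notin\cN_k$ for all $k$.
\end{rk}

\subsection{Null-controllability for $s\le1/2$}
In this range, the results we know of concern the case $B=0$. Koenig \cite{K17,K20} proved negative results for control sets that are not dense. Alphonse and Koenig \cite{AK} gave necessary conditions and sufficient conditions in terms of thickness at all small scales. A drift makes control possible from sets that are far from dense. This is in the spirit of the moving controls used in \cite{MRR} for the structurally damped wave equation.

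\begin{thm}\label{T:gcc}
Let $0<s<1/2$ and $T>0$. Assume that there are $\rho,\gamma>0$ such that
\begin{equation}\label{gcc}
\forall x\in\R^n,\quad\big|\{t\in[0,T]:\mathcal B(e^{tB}x,\rho)\subset\omega\}\big|\geq\gamma.
\end{equation}
Then \eqref{eq} is null-controllable from $\omega$ in time $T$.
\end{thm}

For the converse, we use the condition
\begin{equation}\label{nd}
\exists\xi_0\in\R^n,\ \forall t\in[0,T],\quad Q^{\frac12}e^{tB^T}\xi_0\neq0.
\end{equation}
It always holds for small $T$. It holds for all $T$ if $B$ has a real eigenvalue: take an eigenvector of $B^T$ and use the Kalman condition. It also holds for all $T$ if $Q$ has rank at least $2$, since the union of the spaces $e^{-tB^T}\Ker Q$ is then a null set.

\begin{thm}\label{T:nec}
Let $0<s\le1/2$, and let $T>0$ satisfy \eqref{nd}. There is $R_*\geq0$, depending only on $s,B,Q,T$ and equal to $0$ if $s<1/2$, with the following property. If \eqref{eq} is null-controllable from $\omega$ in time $T$, then for every $R>R_*$ there is $\gamma>0$ such that $\omega$ is $(\gamma,R,T)$-thick along the flow.
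\end{thm}

The complement of a large ball centered at the origin is thick and violates this conclusion. Hence the restriction $s>1/2$ in \cite{AB} (Theorem 1.8) is necessary for every pair $(B,Q)$. For $s<1/2$, the last two theorems give a characterization.

\begin{cor}\label{C:iff}
Let $0<s<1/2$, and let $T>0$ satisfy \eqref{nd}. For a nonempty set $\omega\subset\R^n$, the following assertions are equivalent:

\smallskip
\noindent\textbf{1.} For all $\eps>0$, the system \eqref{eq} is null-controllable from $\omega+\mathcal B(0,\eps)$ in time $T$.

\noindent\textbf{2.} For all $\eps>0$, $\inf_{x\in\R^n}|\{t\in[0,T]:\dist(e^{tB}x,\omega)<\eps\}|>0$.
\end{cor}

\begin{ex}
For the operator \eqref{kolm} with $s<1/2$, let $\omega=\{|v|<1\}\cup\{|x|>|v|\}$. Then \eqref{eq} is null-controllable from $\omega$ in time $T$ if and only if $T>2$. Indeed, for $\rho\le1/2$, the inclusion in \eqref{gcc} fails during a time at most $2+8\rho$. Conversely, the square $[V,V+1]^2$ does not meet $e^{tB}\omega$ when $1/V\le t\le2-1/V$, and $V$ is arbitrarily large.
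\end{ex}

\begin{rk}
Some questions remain open. Theorem \ref{T:sharp} shows that \eqref{dini} is the best condition that can be put on $\delta$; it does not say that \eqref{dini} is necessary for each given set. For $s=1/2$, we only have a necessary condition. We also do not know whether Corollary \ref{C:iff} holds when \eqref{nd} fails, which can only happen if $Q$ has rank one, $B$ has no real eigenvalue and $T$ is large.
\end{rk}

\subsubsection*{Outline of the work}
Section \ref{S:reg} contains the proof of Theorem \ref{T:norm} and the reduction to a Fourier multiplier. Theorems \ref{T:dini} and \ref{T:obs} are proved in Section \ref{S:obs}, Theorem \ref{T:sharp} in Section \ref{S:sharp}, and the results for $s\le1/2$ in Section \ref{S:weak}. Both positive results rest on the same idea. At each time, we recover the solution near the control set by means of a convolution with a compactly supported measure, and then we average in time. This requires no analyticity in time, the lack of which is the obstacle met in \cite{AM} for non-integer $s$. Three elementary lemmas are gathered in Section \ref{S:app}.

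\subsubsection*{Notations}
We use the following conventions.

\smallskip
\noindent\textbf{1.} We set $\sigma=2s$, $D_x=-i\nabla_x$ and $\omega_t=e^{tB}\omega$.

\noindent\textbf{2.} The norm of $L^2(\R^n)$ is $\Vert\cdot\Vert$, and $\widehat u(\xi)=\int e^{-i\langle x,\xi\rangle}u(x)\,dx$. The \emph{spectrum} of $u$ is the support of $\widehat u$.

\noindent\textbf{3.} Cubes have sides parallel to the axes, and $3K$ is the cube concentric with $K$ and three times as large. Euclidean balls are written $\mathcal B(x,\rho)$.

\noindent\textbf{4.} Numbered constants keep their value within a section. The letters $c$ and $C$ may change from line to line.

\section{Short-time asymptotics of fractional Ornstein-Uhlenbeck semigroups}\label{S:reg}

\subsection{Anisotropic rescaling}
We use the dilations $\Gamma_t=\sum_{j=0}^rt^{-j}\Pi_j$, which are classical for Kolmogorov operators \cite{LP}.

\begin{lem}\label{L:scale}
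As $t\to0^+$, we have $Q^{\frac12}e^{t\theta B^T}\Gamma_t=E(\theta)+O(t)$ uniformly in $\theta\in[0,2]$. Moreover, $t^{-1}A_t(\Gamma_t\zeta)\to a(\zeta)$ uniformly on the unit sphere, where $a$ is positive.
\end{lem}

\begin{proof}
We have $V_k^\perp=\bigcap_{l\le k}\Ker(Q^{\frac12}(B^T)^l)$. Hence $Q^{\frac12}(B^T)^l\Pi_j=0$ for $l<j$, and $Q^{\frac12}(B^T)^j$ is injective on $\Ran\Pi_j$. The first fact and the power series of the exponential give the expansion, and thus the convergence. By the second fact, the polynomial $\theta\mapsto E(\theta)\zeta$ is nonzero when $\zeta\neq0$.
\end{proof}

In particular, there are $\tau_0,c_0\in(0,1)$ and $C>0$ such that for $0<\tau\le\tau_0$ and $\zeta\in\R^n$,
\begin{equation}\label{scale}
A_\tau(\Gamma_\tau\zeta)\geq c_0\tau|\zeta|^\sigma\quad\text{and}\quad\sup_{0\le t\le2\tau}|Q^{\frac12}e^{tB^T}\Gamma_\tau\zeta|\le C|\zeta|.
\end{equation}
The lemma also shows that $A_t(\xi)>0$ for all $t>0$ and $\xi\neq0$.

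\subsection{Proof of Theorem \ref{T:norm}}
By \eqref{formula}, the operator $e^{-t\cP}$ is the product of $e^{\frac12\Tr(B)t}e^{-A_t(D_x)}$ and a unitary operator. The norm in question is thus $e^{\frac12\Tr(B)t}\sup_\xi|\mathbb P_k\xi|^qe^{-A_t(\xi)}$. The function $A_t$ is homogeneous of degree $\sigma$, and $\sup_{\rho>0}\rho^qe^{-\rho^\sigma}=(q/(e\sigma))^{q/\sigma}$. The identity therefore holds with
$$\kappa_k(t)=t^{k+\frac1\sigma}\max_{\xi\neq0}\frac{|\mathbb P_k\xi|}{A_t(\xi)^{1/\sigma}}=\max_{|\zeta|=1}\frac{|t^k\mathbb P_k\Gamma_t\zeta|}{(t^{-1}A_t(\Gamma_t\zeta))^{1/\sigma}}.$$
Since $t^k\mathbb P_k\Gamma_t\to\Pi_k$, the limit follows from Lemma \ref{L:scale}.\qed

\subsection{The adjoint system}
Let $U(t)=e^{-A_t(D_x)}$. By \cite{AB} (Corollary 2.2), $\cP^*$ is obtained from $\cP$ by changing $B$ into $-B$ and subtracting $\Tr(B)$. So \eqref{formula} gives $S(t)g=e^{\frac12\Tr(B)t}(U(t)g)(e^{tB}\cdot)$, whence
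\begin{equation}\label{SU}
\Vert S(t)g\Vert=\Vert U(t)g\Vert,\qquad\Vert S(t)g\Vert_{L^2(\omega)}=\Vert U(t)g\Vert_{L^2(\omega_t)}.
\end{equation}
By the standard duality (\cite{C}, Theorem 2.44), \eqref{eq} is null-controllable from $\omega$ in time $T$ if and only if there is $C_T>0$ such that
\begin{equation}\label{obs}
\forall g\in L^2(\R^n),\quad\Vert U(T)g\Vert^2\le C_T\int_0^T\Vert U(t)g\Vert^2_{L^2(\omega_t)}\,dt.
\end{equation}
If \eqref{obs} holds at time $T$, it holds at all later times with the same constant.

\section{Observability estimates under the Dini condition}\label{S:obs}

In this section $\sigma>1$, and $\alpha=\min(\sigma,3/2)\in(1,2)$.

\subsection{Spectral inequality}
We need a version of Kovrijkine's inequality \cite{Kov} in which different regions of space are observed at different times. The first step is a statement of weighted approximation with varying weights, a subject for which we refer to \cite{To}. We give a direct proof, valid in any dimension.

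\begin{lem}\label{L:approx}
For every $\eps\in(0,1)$, there is $C_\eps\geq1$ with the following property. If $N\geq1$ and $F$ is a real $2\pi\mathbb Z^n$-periodic function with $\Vert F\Vert_{C^\alpha}\le N$, there is a trigonometric polynomial $p$, of degree at most $C_\eps N$ in each variable, such that $|pe^{-F}-1|\le\eps$ on $\R^n$.
\end{lem}

\begin{proof}
Let $\varphi$ be a real even Schwartz function of integral $1$ with spectrum in the unit ball. Then $F_j=F*2^{jn}\varphi(2^j\cdot)$ is a trigonometric polynomial of degree at most $2^j$. Set $G_0=F_0$ and $G_j=F_j-F_{j-1}$. Since the first moments of $\varphi$ vanish, $\Vert F-F_j\Vert_\infty$ and $\Vert G_j\Vert_\infty$ are at most $C_1N2^{-\alpha j}$.

Let $J\geq0$ be the least integer with $C_1N2^{-\alpha J}\le\eps/4$, and let $d_*$ be the least integer with $3e^{-d_*/2}\le\eps/4$. Define
$$d_j=\lceil8C_1N2^{-\alpha j}\rceil+(J-j)+d_*,\qquad p=\prod_{j=0}^J\sum_{l=0}^{d_j}\frac{G_j^l}{l!}.$$
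By Lemma \ref{L:taylor}, $pe^{-F}=e^{F_J-F}\prod_j(1+\eps_j)$ with $\sum_j|\eps_j|\le\sum_je^{-d_j/2}\le\eps/4$. Hence $|pe^{-F}-1|\le e^{\eps/2}-1\le\eps$. As $\alpha>1$, the degree of $p$ is at most $\sum_j2^jd_j\le CN+C(1+d_*)2^J\le C_\eps N$.
\end{proof}

\begin{prop}\label{P:spec}
For every $\gamma\in(0,1]$, there is $C_2>0$ with the following property. Let $N\geq1$, and let $F_\theta(\zeta)\geq0$ be continuous on $[0,1]\times\R^n$, with $\Vert F_\theta\Vert_{C^\alpha(\mathcal B(0,2))}\le N$ for all $\theta$. Let $\Omega\subset[0,1]\times\R^n$ be a measurable set whose slices satisfy $\int_0^1|\Omega_\theta\cap K|\,d\theta\geq\gamma|K|$ for all cubes $K$ of side at least $N$. Then for all $f\in L^2(\R^n)$ with spectrum in the closed unit ball,
$$\Vert f\Vert^2\le e^{C_2N}\int_0^1\Vert e^{-F_\theta(D_x)}f\Vert^2_{L^2(\Omega_\theta)}\,d\theta.$$
\end{prop}

\begin{proof}
Let $\eps=\sqrt{\gamma/32}$ and $f_\theta=e^{-F_\theta(D_x)}f$. Multiply $F_\theta$ by a fixed cutoff function, equal to $1$ on the unit ball and supported in $\mathcal B(0,2)$, and extend the product periodically. Lemma \ref{L:approx} then gives a number $\ell=CN\geq N$ and trigonometric polynomials $p_\theta$ of degree at most $\ell$ such that
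$$\Vert f-p_\theta(D_x)f_\theta\Vert\le\eps\Vert f\Vert,\qquad\Vert p_\theta\Vert_\infty\le2e^{CN}.$$
The operator $p_\theta(D_x)$ is a combination of translations by vectors of $[-\ell,\ell]^n$. The sum of the moduli of its coefficients is at most $e^{C_3\ell}$.

Tile $\R^n$ by cubes of side $\ell$. Let $\cK_\theta$ be the family of the tiles $K$ with $|\Omega_\theta\cap K|\geq\gamma|K|/2$, and let $X_\theta$ be their union. Apply Lemma \ref{L:local} with $M_0$ such that $e^{C_3-M_0}\le\eps$. Since $\Vert f_\theta\Vert\le\Vert f\Vert$, we get for each $\theta$,
$$\Vert f\Vert_{L^2(X_\theta)}\le\eps\Vert f\Vert+e^{C_3\ell}\Big(\sum_{K\in\cK_\theta}\Vert f_\theta\Vert^2_{L^2(3K)}\Big)^{\frac12}\le2\eps\Vert f\Vert+e^{C\ell}\Vert f_\theta\Vert_{L^2(\Omega_\theta)}.$$
By assumption, each tile belongs to $\cK_\theta$ for a set of $\theta$ of measure at least $\gamma/2$. Squaring and integrating in $\theta$, we find
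$$\frac\gamma2\Vert f\Vert^2\le8\eps^2\Vert f\Vert^2+2e^{2C\ell}\int_0^1\Vert f_\theta\Vert^2_{L^2(\Omega_\theta)}\,d\theta.$$
It remains to note that $8\eps^2=\gamma/4$.
\end{proof}

\subsection{Dissipation estimate}
We cut the frequencies along ellipsoids adapted to the time scale. This choice is the reason why $r$ does not appear in \eqref{dini}.

\begin{prop}\label{P:step}
For every $\gamma\in(0,1]$, there are $L,C_4\geq1$ with the following property. Let $\omega$ be $(\gamma,R,\delta)$-thick along the flow, with $R\geq1$. Assume that $L\delta\le\tau\le\tau_0$ and $\Lambda^{\sigma-1}\geq C_4R^\sigma\tau^{-1-r\sigma}$. Then for all $g\in L^2(\R^n)$,
$$\Vert S(2\tau)g\Vert\le e^{\Lambda/2}\Big(\frac{2L}\tau\int_0^{2\tau}\Vert S(t)g\Vert^2_{L^2(\omega)}\,dt\Big)^{\frac12}+2e^{-\Lambda/2}\Vert g\Vert.$$
\end{prop}

\begin{proof}
Let $\lambda=(\Lambda/(c_0\tau))^{1/\sigma}$, and let $\pi$ be the Fourier projection onto the ellipsoid $\lambda\Gamma_\tau\mathcal B(0,1)$. By \eqref{scale},
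\begin{equation}\label{diss}
\forall t\geq\tau,\quad\Vert(1-\pi)U(t)g\Vert\le e^{-\Lambda}\Vert g\Vert.
\end{equation}
Choose a multiple $\delta'$ of $\delta$ in $[\tau/(2L),\tau/L]$. In the variable $y=\lambda\Gamma_\tau x$, the function $\pi U(\tau)g$ becomes a function $f$ with spectrum in the closed unit ball. For $\theta\in[0,1]$, the function $\pi U(\tau+\theta\delta')g$ becomes $e^{-F_\theta(D_y)}f$, where
$$F_\theta(\zeta)=\frac{\lambda^\sigma}2\int_\tau^{\tau+\theta\delta'}|Q^{\frac12}e^{tB^T}\Gamma_\tau\zeta|^\sigma\,dt.$$
The function $|\cdot|^\sigma$ is locally of class $C^\alpha$. So \eqref{scale} gives $\Vert F_\theta\Vert_{C^\alpha(\mathcal B(0,2))}\le N:=C_5\Lambda/L$, where $C_5$ does not depend on $L$.

Set $\Omega_\theta=\lambda\Gamma_\tau\omega_{\tau+\theta\delta'}$, and split $[\tau,\tau+\delta']$ into intervals $[t_i,t_i+\delta]$. Since $\omega_{t_i+t}=e^{t_iB}\omega_t$, the function
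$$y\mapsto\frac1\delta\int_{t_i}^{t_i+\delta}\mathbf 1_{\lambda\Gamma_\tau\omega_t}(y)\,dt$$
has mean at least $\gamma$ on every translate of $\lambda\Gamma_\tau e^{t_iB}[0,R]^n$. This last set lies in $\mathcal B(0,C\lambda\tau^{-r}R)$. If $C_4$ is large enough in terms of $L$, the assumption on $\Lambda$ gives $C\lambda\tau^{-r}R\le N/4$ and $N\geq1$. By Lemma \ref{L:mean}, Proposition \ref{P:spec} then applies with $2^{-n}\gamma$ in place of $\gamma$.

We now fix $L=\max(1,C_2C_5)$, so that $C_2N\le\Lambda$. In the variable $x$, we obtain
$$\Vert\pi U(\tau)g\Vert\le e^{\Lambda/2}\Big(\frac1{\delta'}\int_\tau^{\tau+\delta'}\Vert\pi U(t)g\Vert^2_{L^2(\omega_t)}\,dt\Big)^{\frac12}.$$
Remove $\pi$ from both sides by means of \eqref{diss}. The result follows from \eqref{SU} and the inequality $\Vert S(2\tau)g\Vert\le\Vert S(\tau)g\Vert$.
\end{proof}

\subsection{Proof of Theorems \ref{T:obs} and \ref{T:dini}}
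We use the Lebeau-Robbiano method \cite{LR} in the telescopic form due to Miller \cite{Mi}. Define $\mu>1$ by $\mu^{\sigma+1+r\sigma}=(5/4)^{\sigma-1}$. For $j\geq0$, set
$$R_j=\mu^{j+1}R_T,\qquad\tau_j=L\delta(R_j)+\tfrac14(1-\mu^{-1})\mu^{-j}T,\qquad\Lambda_j=(5/4)^j\Lambda_0,$$
where $\Lambda_0=C_6(R_T^\sigma T^{-1-r\sigma})^{1/(\sigma-1)}$. We take $T_0=\tau_0$ and $c=\log\mu/(4L)$. Since $\delta$ is non-increasing,
$$\sum_{j\geq0}\tau_j\le\frac L{\log\mu}\int_{R_T}^\infty\frac{\delta(R)}R\,dR+\frac T4\le\frac T2.$$
For $C_6$ large enough, $\Lambda_0\geq4$ and $\Lambda_j^{\sigma-1}\geq C_4R_j^\sigma\tau_j^{-1-r\sigma}$ for all $j$.

Let $t_0=T$ and $t_{j+1}=t_j-2\tau_j\geq0$. Put $b_j=e^{-\Lambda_j}\Vert S(t_j)g\Vert$ and $I^2=\int_0^T\Vert S(t)g\Vert^2_{L^2(\omega)}\,dt$. Apply Proposition \ref{P:step} to $S(t_{j+1})g$. As $2e^{-3\Lambda_j/2}\le e^{-\Lambda_{j+1}}$, we get
$$b_j\le e^{-\Lambda_j/2}(2L/\tau_j)^{\frac12}I+b_{j+1}.$$
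We have $b_j\to0$ and $\tau_j^{-1}\le\Lambda_j^{\sigma-1}$. Summing over $j$ gives $b_0\le CI$, which is Theorem \ref{T:obs}. Under \eqref{dini}, a suitable $R_T$ exists for each $T\le T_0$. Thus \eqref{obs} holds for all $T>0$, and Theorem \ref{T:dini} follows.\qed

\section{Optimality of the Dini condition}\label{S:sharp}

Here again $\sigma>1$. We build solutions of the one-dimensional fractional heat equation that hide in a chain of holes. Going backward in time, we cancel the solution in each hole by adding a wave of higher frequency, which lives in the next hole and is dissipated quickly. The procedure is a quantitative analogue of pole pushing in Runge's theorem, which Koenig used to disprove observability inequalities in \cite{K17}.

\subsection{Extrapolation from high frequencies}
Let $\mathcal D=\{\zeta\in\mathbb C:\dist(\zeta,[1,4])\le1/2\}$.

\begin{lem}\label{L:extra}
There is $C_0\geq16$, depending only on $s$, with the following property. For every real $d\geq1$, there is a continuous function $k_d(\zeta,\zeta_0)$, defined for $\Reelle\zeta>0$ and $\zeta_0\in(0,1]$. It is holomorphic in $\zeta$, bounded by $e^{C_0d}$ for $\zeta\in\mathcal D$, and vanishes to order at least $d$ at $\zeta=1$ and $\zeta=4$. For all real $y,\tau$ with $|y|+|\tau|\le d/C_0$, it satisfies
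$$\Big|e^{iy\zeta_0+\tau\zeta_0^\sigma}-\int_1^4e^{iy\zeta+\tau\zeta^\sigma}k_d(\zeta,\zeta_0)\,d\zeta\Big|\le2\zeta_0^{-\frac12}e^{-d\sqrt{\zeta_0}/4}.$$
\end{lem}

\begin{proof}
On the disc $|z-2|<2$, we have $|z|^2\le4\Reelle z$ and $|z|^{2\sigma}\le4^{2\sigma-2}|z|^2$. If $C_0\geq4^{2\sigma}$, the holomorphic function
$$\varphi(z)=\exp(iyz^2+\tau z^{2\sigma}-dz/4)$$
is therefore bounded by $1$ there. Let $p=\lceil d\rceil$ and $z_0=\sqrt{\zeta_0}$. For $b\in[1,2]$, the disc of center $b$ and radius $b$ lies in the previous one, so Cauchy's estimates give
$$\Big|\varphi(z_0)-\sum_{l<p}\frac{\varphi^{(l)}(b)}{l!}(z_0-b)^l\Big|\le\sum_{l\geq p}\Big(1-\frac{z_0}2\Big)^l\le\frac2{z_0}e^{-dz_0/2}.$$
As in \cite{DS}, we average the Taylor polynomial over its center. We use the probability density $w(b)=c_p((b-1)(2-b))^{2p}$ on $[1,2]$, for which $c_p\le C^p$. After integrations by parts, the average equals $\int_1^2\varphi(b)H(b,z_0)\,db$, where
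$$H(b,z_0)=\sum_{l<p}\frac1{l!}\partial_b^l\big((b-z_0)^lw(b)\big).$$
This polynomial vanishes to order at least $p$ at $b=1$ and $b=2$. By Cauchy's estimates, it is bounded by $C^p$ for complex $|b|\le3$. The function
$$k_d(\zeta,\zeta_0)=e^{d(z_0-\sqrt\zeta)/4}\,\frac{H(\sqrt\zeta,z_0)}{2\sqrt\zeta}$$
has the required properties once $C_0$ is large enough.
\end{proof}

\subsection{Solutions concentrated in a chain of holes}
Let $\delta$ be as in Theorem \ref{T:sharp}, and let $\eta=1/(8C_0^2)$. Below, $\theta$ is the reversed time.

\begin{prop}\label{P:chain}
For every integer $k\geq1$, there are $W>0$, a finite union of rectangles $\cN\subset\R\times[-W,W]$, and a function $u(\theta)=e^{\theta|D_v|^\sigma}u(0)$, where $u(0)\in L^2(\R)$ has compact spectrum, such that:

\smallskip
\noindent\textbf{1.} $\Vert u(0)\Vert\geq1$, and $\Vert u(\theta)\Vert_{L^2(\{v:(\theta,v)\notin\cN\})}\le1/k$ for all $0<\theta\le k$.

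\noindent\textbf{2.} If $R\geq1$, $|v|>\min(R/8,W)$ and $I\subset\R$ is an interval of length $\delta(R)$, then $|\{\theta\in I:(\theta,v)\notin\cN\}|\geq\eta|I|/2$.
\end{prop}

\begin{proof}
\emph{Step 1: the holes.} Fix the constants
$$C_1=C_0(4\cdot5^\sigma+3),\qquad C_2=4e^{C_1+1},\qquad M=\max(4^{\sigma-1},2C_0C_2).$$
Note that $M\geq\max(e^{C_1+1},16C_1)$. Let $L_0$ be large. For $j\geq0$, set $L_j=M^jL_0$ and $\delta_j=\frac16\min(1,\delta(8L_j))$. The sequence $(\delta_j)$ is non-increasing, and $\sum\delta_j=+\infty$ by the assumption on $\delta$. Let $\theta_0=0$ and $\theta_j=\delta_1+\dots+\delta_j$, and choose $J$ with $\theta_J\geq k$. Put $W=L_J$, $I_j=(\theta_{j-1},\theta_j]$, $I_j'=[\theta_j-\eta\delta_j,\theta_j]$ and
$$\cN=\bigcup_{j=1}^J\big(I_j\times[-L_j,L_j]\big)\setminus\big(I_j'\times[-L_{j-1},L_{j-1}]\big).$$

Let us check assertion 2. We may assume $R/8<|v|\le W$. Call $I_j$ \emph{active} if $|v|\le L_j$. Outside the active intervals, $(\theta,v)\notin\cN$. An active interval has length $\delta_j\le|I|/6$, because $8L_j>R$. In each active interval except the first one, $(\theta,v)\notin\cN$ for a proportion $\eta$ of the times. Discard from $I$ the first active interval, and the at most two active intervals that meet $I$ without lying in it. This removes at most half of $I$, and assertion 2 follows.

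\smallskip
\emph{Step 2: the solution.} Define $\lambda_j,d_j>0$ by
$$\lambda_jL_j=C_2d_j,\qquad\delta_j\lambda_j^\sigma=4C_0d_j.$$
Then $\lambda_j^{\sigma-1}=4C_0L_j/(C_2\delta_j)$, so that $\lambda_{j+1}\geq4\lambda_j$ and $d_j/d_m=M^{j-m}\lambda_j/\lambda_m$. For large $L_0$ we have $d_0\geq\lambda_0\geq1$, and $d_0\to+\infty$ as $L_0\to+\infty$. We set $u=u_0+\dots+u_J$, where
$$u_j(\theta,v)=\int_1^4e^{i\lambda_j\zeta v+(\theta-\theta_j)(\lambda_j\zeta)^\sigma}G_j(\zeta)\,d\zeta.$$
Here $G_0(\zeta)=((\zeta-1)(4-\zeta))^{\lceil d_0\rceil}$ and, for $j\geq1$,
$$G_j(\zeta)=-\sum_{m<j}\int_1^4k_{d_j}\Big(\zeta,\frac{\lambda_m\zeta'}{\lambda_j}\Big)e^{(\theta_j-\theta_m)(\lambda_m\zeta')^\sigma}G_m(\zeta')\,d\zeta'.$$
Each $G_j$ is holomorphic near $\mathcal D$ and vanishes to order at least $d_j$ at $1$ and $4$. The spectra of the $u_j$ do not overlap, and $G_0\geq2^{d_0}$ on $[2,3]$. Hence $\Vert u(0)\Vert\geq\lambda_0^{-1/2}2^{d_0}\geq1$.

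We claim that $|G_j|\le e^{2C_0d_j}$ on $\mathcal D$. This is clear for $j=0$. If $m\le j$ and $\theta\in I_j$, then $|\theta-\theta_m|\le(j-m+1)\delta_m$. So the claim at rank $m$ implies
\begin{equation}\label{amp}
\forall\theta\in I_j,\ \forall\zeta\in\mathcal D,\quad3\big|e^{(\theta-\theta_m)(\lambda_m\zeta)^\sigma}G_m(\zeta)\big|\le e^{C_1(j-m+1)d_m}.
\end{equation}
For $m<j$, we have
\begin{equation}\label{geom}
C_1(j-m+1)d_m\le2C_1M^{j-m-1}d_m\le\tfrac18M^{j-m}d_m\le\tfrac18d_j.
\end{equation}
If the claim holds at all ranks $m<j$, it follows that $|G_j|\le je^{C_0d_j+d_j/8}\le e^{2C_0d_j}$, since $d_j\geq M^j$. The claim is proved by induction.

\smallskip
\emph{Step 3: smallness outside the holes.} Let $\theta\in I_j$, with $1\le j\le J$. We make three estimates, valid for large $d_0$, uniformly in $j$ and $J$.

(a) If $m>j$, then $\theta\le\theta_m-\delta_m$. By Plancherel's theorem,
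$$\Vert u_m(\theta)\Vert\le5e^{-4C_0d_m+2C_0d_m}\le e^{-d_m}.$$

(b) Let $m\le j$ and $|v|\geq L_j$. Integrate by parts $p=\lceil d_m\rceil$ times; there are no boundary terms. By \eqref{amp} and Cauchy's estimates,
$$|u_m(\theta,v)|\le e^{C_1(j-m+1)d_m}\Big(\frac{2p}{\lambda_m|v|}\Big)^p.$$
Moreover,
$$\frac{2p}{\lambda_m|v|}\le\frac4{C_2M^{j-m}}\frac{L_j}{|v|}\le e^{-(C_1+1)(j-m+1)}\frac{L_j}{|v|}.$$
Thus $|u_m(\theta,v)|\le e^{-(j-m+1)d_m}L_j/|v|$. Since $L_j\le C_2M^{j-m}d_m$, we get
$$\Vert u_m(\theta)\Vert_{L^2(|v|\geq L_j)}\le(2L_j)^{\frac12}e^{-(j-m+1)d_m}\le e^{-d_m/2}.$$

(c) Let $\theta\in I_j'$ and $|v|\le L_{j-1}$. The numbers $y=\lambda_jv$ and $\tau=(\theta-\theta_j)\lambda_j^\sigma$ satisfy
$$|y|+|\tau|\le C_2d_j/M+4C_0\eta d_j\le d_j/C_0.$$
For $m<j$, put
$$q_m=d_j(\lambda_m/\lambda_j)^{\frac12}=M^{j-m}d_m(\lambda_j/\lambda_m)^{\frac12}\geq M^jd_0.$$
By the definition of $G_j$, Lemma \ref{L:extra}, \eqref{amp} and \eqref{geom},
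$$\Big|\sum_{m\le j}u_m(\theta,v)\Big|\le\sum_{m<j}2\Big(\frac{\lambda_j}{\lambda_m}\Big)^{\frac12}e^{-q_m/4}e^{C_1(j-m+1)d_m}\le\sum_{m<j}2q_me^{-q_m/8}.$$
Since $L_{j-1}\le C_2q_m$, the norm of this sum in $L^2(|v|\le L_{j-1})$ is at most $je^{-M^jd_0/16}\le e^{-d_0/16}$.

\smallskip
Altogether, the norm of $u(\theta)$ on $\{v:(\theta,v)\notin\cN\}$ is at most $e^{-d_0/16}+\sum_{m\geq0}e^{-d_m/2}$. This is less than $1/k$ when $L_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}\label{SS:sharp}
Let $W_k$, $\cN_k$ and $u^k$ be given by Proposition \ref{P:chain}. We will choose velocities $v_k$ inductively, so large that the intervals $[v_k-5W_k,v_k+5W_k]$ are disjoint and lie in $(0,+\infty)$. Define
$$\omega=\R^2\setminus\bigcup_{k\geq1}\big\{(x,v):v>0,\ (x/v,v-v_k)\in\cN_k\big\}.$$
Then $(x,v)\notin\omega_t$ if and only if $v>0$ and $(x/v-t,v-v_k)\in\cN_k$ for some $k$.

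\smallskip
\noindent\textbf{1.} \emph{Thickness along the flow.} Let $R\geq1$. Call $v$ \emph{bad} if $|v-v_k|\le\min(R/8,W_k)$ for some $k$. If $v$ is not bad, Proposition \ref{P:chain} shows that for every $x$, the point $(x,v)$ lies in $\omega_t$ for a proportion at least $\eta/2$ of the times $t\in[0,\delta(R)]$.

Let $Y$ be an interval of length $R$. If $Y$ meets at most one of the intervals $[v_k-W_k,v_k+W_k]$, its bad points have measure at most $R/4$. Otherwise, next to each of these intervals that it meets, $Y$ contains an interval of length $4W_k$, and the latter intervals are disjoint. The bad points of $Y$ then have measure at most $R/2$. So $\omega$ is $(\eta/4,R,\delta(R))$-thick along the flow.

\smallskip
\noindent\textbf{2.} \emph{Lack of observability.} For the operator \eqref{kolm}, $A_t(\xi_1,\xi_2)=\int_0^t|\xi_2+\tau\xi_1|^\sigma\,d\tau$. Fix $k$ and a unit vector $\psi\in L^2(\R)$, and let $\psi_\rho=\rho^{-1/2}\psi(\cdot/\rho)$. By Plancherel's theorem and dominated convergence, we can fix $\rho$ so large that $g^0=\psi_\rho\otimes u^k(k)$ satisfies
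$$\sup_{0\le t\le k}\Vert U(t)g^0-\psi_\rho\otimes u^k(k-t)\Vert\le\frac1{2k}.$$
Let $g(x,v)=g^0(x-kv_k,v-v_k)$. Since $U(t)$ commutes with translations, $\Vert U(k)g\Vert\geq1/2$ and
$$\int_0^k\Vert U(t)g\Vert^2_{L^2(\omega_t)}\,dt\le\frac1{2k}+2\int_0^k\!\!\iint|\psi_\rho(x)u^k(k-t,v)|^2\,\mathbf 1_{\R^2\setminus\cN_k}\Big(\frac{x+kv_k}{v+v_k}-t,v\Big)\,dx\,dv\,dt.$$
The right-hand side does not involve the other velocities. As $v_k\to+\infty$, the indicator function converges almost everywhere to $\mathbf 1_{\R^2\setminus\cN_k}(k-t,v)$. By Proposition \ref{P:chain}, the limit of the triple integral is at most $1/k$. We can thus choose $v_k$ so that the right-hand side is at most $3/k$.

Any constant for which \eqref{obs} holds at time $k$ is then at least $k/12$. If \eqref{obs} held at some time $T$, it would hold with the same constant at all times $k\geq T$, which is impossible.\qed

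\section{Null-controllability in the weakly dissipative case}\label{S:weak}

\subsection{Local approximation of the evolution operators}
When $\sigma<1$, the evolution from time $t$ to time $T$ is close to a convolution with arbitrarily small support, provided that the error is measured with a suitable weight.

\begin{prop}\label{P:local}
Let $\sigma<1$, $T,\rho>0$ and $\eps\in(0,1)$. There are a bounded continuous function $\Phi:\R^n\to[1,+\infty)$ and $C>0$ with the following property. For each $t\in[0,T]$, there is a complex measure $\mu_t$, supported in $\{|x|\le\rho\}$ and of total variation at most $C$, such that
$$|\widehat{\mu_t}\,e^{A_T-A_t}-\Phi|\le5\eps\Phi\quad\text{on }\R^n.$$
\end{prop}

\begin{proof}
\emph{Step 1: small jumps.} We use the L\'evy-Khintchine formula
$$\frac12|y|^\sigma=\int(1-\cos\langle z,y\rangle)\,d\nu(z),\qquad d\nu=c|z|^{-n-\sigma}dz.$$
Let $\nu_j$ be the image of the measure $d\tau\otimes\nu$ on $[t,T]\times\{2^{-j-1}<|z|\le2^{-j}\}$ under the map $(\tau,z)\mapsto e^{\tau B}Q^{\frac12}z$. It is even, is supported in $\{|x|\le C2^{-j}\}$, and has mass $m_j\le C2^{\sigma j}$, uniformly in $t$. Given $j_0\geq1$, let $\Theta$ be the Fourier transform of $\mathbf 1_{|z|>2^{-j_0}}\nu$. Then
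$$A_T-A_t=\sum_{j\geq j_0}(m_j-\widehat{\nu_j})+(T-t)\Theta(0)-h_t,\qquad h_t(\xi)=\int_t^T\Theta(Q^{\frac12}e^{\tau B^T}\xi)\,d\tau.$$
Let $d_j=\lceil8m_j\rceil+j$ and $\beta_j=e^{-m_j}\sum_{l\le d_j}\nu_j^{*l}/l!$. The positive measure $\beta_j$ has mass at most $1$ and is supported in $\{|x|\le Cd_j2^{-j}\}$. By Lemma \ref{L:taylor}, $|\widehat{\beta_j}e^{m_j-\widehat{\nu_j}}-1|\le e^{-j/2}$.

Since $\sigma<1$, the series $\sum d_j2^{-j}$ converges uniformly in $t$. Fix $j_0$ large, independently of $t$, and let $\beta$ be a weak limit point of $\beta_{j_0}*\dots*\beta_J$ as $J\to+\infty$. The measure $\beta^t=e^{-(T-t)\Theta(0)}\beta$ has mass at most $1$, is supported in $\{|x|\le\rho/3\}$, and satisfies
\begin{equation}\label{small}
|\widehat{\beta^t}e^{A_T-A_t}-H_t|\le\eps H_t,\qquad H_t=e^{-h_t}.
\end{equation}

\emph{Step 2: large jumps.} The functions $H_t$ are uniformly bounded. We claim that $H_t(\xi)\to1$ as $|\xi|\to+\infty$, uniformly in $t$. It suffices to consider sequences with $|\xi_k|\to+\infty$ and $\xi_k/|\xi_k|\to\zeta$. The analytic function $\tau\mapsto Q^{\frac12}e^{\tau B^T}\zeta$ is not identically zero, by the Kalman condition. So $|Q^{\frac12}e^{\tau B^T}\xi_k|\to+\infty$ for all but finitely many $\tau\in[0,T]$. As $\Theta$ is bounded and tends to $0$ at infinity, the claim follows by dominated convergence. Fix $\lambda>0$ such that $|H_t(\xi)-1|\le\eps$ for $|\xi|\geq\lambda$ and $t\in[0,T]$.

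\smallskip
\emph{Step 3: low frequencies.} Let $\mathcal M$ be the space of Fourier transforms of complex measures supported in $\{|x|\le\rho/3\}$. By finite differences, every polynomial is a locally uniform limit of elements of $\mathcal M$. Hence $\mathcal M$ is dense in the continuous functions on $\{|\xi|\le2\lambda\}$, and in that space the family $(1/H_t)_{0\le t\le T}$ is compact. We can therefore choose $p_t$ in a finite subset of $\mathcal M$ so that $|p_tH_t-1|\le\eps$ for $|\xi|\le2\lambda$.

Let $1-\psi$ be the Fourier transform of the uniform probability measure on the unit ball. The function $\psi$ is positive away from $0$, tends to $1$ at infinity, and $\psi(\xi)\sim c_1|\xi|^2$ at $0$. For an integer $N\geq1$ and $b=\rho/(3N)$, the function
$$\Phi_N(\xi)=\Big(\frac{\psi(b\xi)}{2c_1b^2\lambda^2}\Big)^N$$
is nonnegative and belongs to $\mathcal M$. For large $N$, it is at most $(2/3)^N$ when $|\xi|\le\lambda$, and at least $(3/2)^N$ when $|\xi|\geq2\lambda$. So we can fix $N$ such that $\Phi=1+\Phi_N$ satisfies, on the whole of $\R^n$ and for all $t$,
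$$\Phi_N|H_t-1|\le\eps\Phi,\qquad|p_tH_t-1|\le\eps\Phi.$$
It follows that $|(\Phi_N+p_t)H_t-\Phi|\le2\eps\Phi$. In view of \eqref{small}, the measure defined by $\widehat{\mu_t}=(\Phi_N+p_t)\widehat{\beta^t}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{T:gcc}}
Let $X_t=\{x:\mathcal B(e^{-tB}x,\rho)\subset\omega\}$. By \eqref{gcc} applied to $e^{-TB}x$, each $x$ belongs to $X_t$ for a set of times $t\in[0,T]$ of measure at least $\gamma$. There is $\rho'>0$ such that $\{|y-x|\le\rho'\}\subset\omega_t$ for all $t\in[0,T]$ and $x\in X_t$. Apply Proposition \ref{P:local} with the radius $\rho'$ and with $100T\eps^2\le\gamma$.

For $g\in L^2(\R^n)$, let $w=\Phi(D_x)U(T)g$. By Plancherel's theorem, $\Vert w-\mu_t*U(t)g\Vert\le5\eps\Vert w\Vert$. On $X_t$, the function $\mu_t*U(t)g$ coincides with $\mu_t*(\mathbf 1_{\omega_t}U(t)g)$. Therefore
$$\Vert w\Vert_{L^2(X_t)}\le C\Vert U(t)g\Vert_{L^2(\omega_t)}+5\eps\Vert w\Vert.$$
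Squaring and integrating in time, we get
$$\gamma\Vert w\Vert^2\le2C^2\int_0^T\Vert U(t)g\Vert^2_{L^2(\omega_t)}\,dt+\frac\gamma2\Vert w\Vert^2.$$
Since $\Vert U(T)g\Vert\le\Vert w\Vert$, this proves \eqref{obs}.\qed

\subsection{Proof of Theorem \ref{T:nec}}
We test \eqref{obs} on wave packets, as in \cite{K20,AK}. By \eqref{nd}, there are $b\in(0,1/2)$ and $C_0>0$ such that for all $t\in[0,T]$, the function $A_t$ extends holomorphically near the complex polydisc $|\zeta-\xi_0|_\infty\le2b$, with $|A_t|\le C_0$ there. For large $\lambda$, let $d=\lceil3C_0\lambda^\sigma\rceil$ and
$$u(t,x)=\int_{|\zeta-\xi_0|_\infty\le b}e^{i\lambda\langle x,\zeta\rangle-\lambda^\sigma A_t(\zeta)}\prod_{j=1}^n\Big(1-\frac{(\zeta_j-\xi_{0,j})^2}{b^2}\Big)^d\,d\zeta.$$
Then $u(t)=U(t)u(0)$, $|u|\le1$, and $\Vert u(T)\Vert\geq c\lambda^{-n/2}d^{-n/4}e^{-C_0\lambda^\sigma}$. Integrate by parts $d$ times in a variable $\zeta_j$ for which $|x_j|=|x|_\infty$. Cauchy's estimates on discs of radius $b$ give
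$$|u(t,x)|\le e^{C_0\lambda^\sigma}\Big(\frac{5d}{b\lambda|x|_\infty}\Big)^d.$$
Set $R_*=0$ if $\sigma<1$ and $R_*=40eC_0/b$ if $\sigma=1$. Let $R>R_*$ and $K=[-R/2,R/2]^n$. For large $\lambda$, we have $10d/(b\lambda R)\le1/e$. Hence, uniformly in $t\in[0,T]$,
$$\Vert u(t)\Vert_{L^2(\R^n\setminus K)}\le Ce^{-2C_0\lambda^\sigma}=o(\Vert u(T)\Vert).$$
Fix $\lambda$ large and apply \eqref{obs} to the translates of $u(0)$. The contribution of the exterior of the cube is absorbed by the left-hand side, and we obtain
$$\forall x\in\R^n,\quad\frac12\Vert u(T)\Vert^2\le C_T\int_0^T|\omega_t\cap(x+K)|\,dt.$$
This is the required lower bound.\qed

\subsection{Proof of Corollary \ref{C:iff}}
If $\dist(y,\omega)<\eps/2$, then $\mathcal B(y,\eps/2)\subset\omega+\mathcal B(0,\eps)$. So assertion 2 implies assertion 1, by Theorem \ref{T:gcc}. Conversely, apply Theorem \ref{T:nec} to $\omega'=\omega+\mathcal B(0,\eps/2)$, with $R$ small in terms of $\eps$. For every $x$, the cube $e^{TB}x+[0,R]^n$ meets $e^{tB}\omega'$ for a set of times $t\in[0,T]$ of measure at least $\gamma T$. At these times, $\dist(e^{(T-t)B}x,\omega)<\eps$.\qed

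\section{Appendix}\label{S:app}

\subsection{Two elementary estimates}

\begin{lem}\label{L:taylor}
If $z\in\mathbb C$ and $d\geq8|z|$ is an integer, then $\big|e^{-z}\sum_{l\le d}z^l/l!-1\big|\le e^{-d/2}$.
\end{lem}

\begin{proof}
The left-hand side is at most $e^{2|z|}|z|^{d+1}/(d+1)!\le e^{d/4}(e/8)^{d+1}$, and $e/8<1/e$.
\end{proof}

\begin{lem}\label{L:mean}
Let $G\subset\mathcal B(0,\ell/4)$ have positive measure. If a function $\varphi\geq0$ has mean at least $\gamma$ on every translate of $G$, then it has mean at least $2^{-n}\gamma$ on every cube of side at least $\ell$.
\end{lem}

\begin{proof}
Let $K$ be such a cube, and let $K'$ be the concentric cube of half its side. Since $K'+G\subset K$, we have $\gamma|G||K'|\le\int_{K'}\int_G\varphi(x+y)\,dy\,dx\le|G|\int_K\varphi$.
\end{proof}

\subsection{Local propagation of smallness}
The last lemma is a local form of the Logvinenko-Sereda-Kovrijkine inequality \cite{Kov}. We deduce it from the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $Y\subset\R^n$ is a convex body, $X\subset Y$ has positive measure and $p$ is a polynomial of degree at most $d$, then
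\begin{equation}\label{remez}
\sup_Y|p|\le(4n|Y|/|X|)^d\sup_X|p|.
\end{equation}
The case of complex coefficients follows from the real one by considering $\Reelle(e^{i\theta}p)$.

\begin{lem}\label{L:local}
For all $\gamma\in(0,1]$ and $M_0>0$, there is $C>0$ with the following property. Let $\ell\geq1$, let $X\subset\R^n$ be measurable, and let $\cK$ be a family of cubes from a grid of mesh $\ell$, with $|X\cap K|\geq\gamma|K|$ for all $K\in\cK$. Then for all $f\in L^2(\R^n)$ with spectrum in the closed unit ball,
$$\Big(\sum_{K\in\cK}\Vert f\Vert^2_{L^2(3K)}\Big)^{\frac12}\le e^{C\ell}\Vert f\Vert_{L^2(X)}+e^{-M_0\ell}\Vert f\Vert.$$
\end{lem}

\begin{proof}
Let $d\geq1$ be an integer, and let $p_K$ be the Taylor polynomial of $f$ of degree $d-1$ at the center of $K$. On $3K$,
$$|f-p_K|\le\eps_K:=(3\ell/2)^d\sum_{|\beta|=d}\frac1{\beta!}\sup_{3K}|\partial^\beta f|.$$
All the derivatives of $f$ have norm at most $\Vert f\Vert$. The Sobolev embedding on unit cubes and the bounded overlap of the cubes $3K$ thus give $\sum_K\sup_{3K}|\partial^\beta f|^2\le C\Vert f\Vert^2$, with $C$ depending only on $n$. Hence
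$$\Big(\sum_K\eps_K^2\Big)^{\frac12}\le C\frac{(3n\ell/2)^d}{d!}\Vert f\Vert\le C\Big(\frac{5n\ell}d\Big)^d\Vert f\Vert.$$
On at least half of $X\cap K$, the function $|p_K|^2$ is at most twice its mean over $X\cap K$. So \eqref{remez} gives $\Vert p_K\Vert_{L^2(3K)}\le C_1^d\Vert p_K\Vert_{L^2(X\cap K)}$, where $C_1\geq1$ depends only on $n$ and $\gamma$. Therefore
$$\Vert f\Vert_{L^2(3K)}\le C_1^d\Vert f\Vert_{L^2(X\cap K)}+2C_1^d(3\ell)^{\frac n2}\eps_K.$$
Take the $\ell^2$ norm over $K\in\cK$, and choose $d=\lceil M\ell\rceil$ with $M$ large in terms of $n$, $\gamma$ and $M_0$.
\end{proof}

\end{document}
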